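\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\newcommand{\eb}{\mathbf e}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Hermite normal forms and the effectiveness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on an integral polytope $\Pc$. Stapledon's
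effectiveness conjecture asserts that if the equivariant $\delta$-series of
$\Pc$ is a polynomial, then its coefficients are characters of
representations of $G$. We disprove the conjecture. Our smallest
counterexample has dimension $6$, normalized volume $4$ and degree $3$, with
$G$ of order $2$. This volume and this degree are the least possible. The
conjecture also fails for every nontrivial finite group, and for a reflexive
polytope with the integer decomposition property. The main tool is a count of
lattice points by congruence classes in simplices with a ``one row'' Hermite
normal form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background for equivariant $\delta$-vectors}
Let $\Pc\subset\RR^d$ be an integral polytope of dimension $d$, and let
$C(\Pc)\subset\RR^{d+1}$ be the cone spanned by $\Pc\times\{1\}$. The last
coordinate of a point of $\RR^{d+1}$ is called its \emph{degree}. Suppose that
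a finite group $G$ acts on $\ZZ^d$ by affine maps which preserve $\Pc$. The
action extends to a linear representation
$\rho\colon G\to\mathrm{GL}_{d+1}(\ZZ)$ preserving $C(\Pc)$ and the degree.
Let $\chi_n(g)$ be the number of lattice points of degree $n$ in $C(\Pc)$ that
are fixed by $\rho(g)$. Following Stapledon \cite{Sta11}, we set
\begin{equation}\label{def}
\delta_{\Pc}(g;t)=\det(I-t\rho(g))\sum_{n\ge0}\chi_n(g)t^n
=\sum_{i\ge0}\delta_i^G(g)t^i .
\end{equation}
Each $\chi_n$ is a permutation character, and the coefficients of the
determinant are, up to sign, the characters of the exterior powers of $\rho$.
Hence each $\delta_i^G$ is a virtual character of $G$. We call
$\delta^G_{\Pc}(t)=\sum_i\delta_i^Gt^i$ the \emph{equivariant $\delta$-series}
of $\Pc$. In the literature it is also written $\varphi[t]$ or $H^*[t]$.

At the identity of $G$, formula \eqref{def} gives the usual
$\delta$-polynomial $\delta_{\Pc}(t)=\delta_0+\delta_1t+\cdots+\delta_dt^d$.
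Its degree $s$ is the \emph{degree} of $\Pc$. We will use the following facts.
\begin{enumerate}
\item[(i)] $\delta_0=1$, $\delta_1=|\Pc\cap\ZZ^d|-(d+1)$, and
$\sum_i\delta_i$ is the normalized volume of $\Pc$.
\item[(ii)] Every $\delta_i$ is nonnegative.
\item[(iii)] If $s\ge2$, then $\delta_0+\delta_1\le\delta_{s-1}+\delta_s$.
\end{enumerate}
See \cite{BR} for (i) and (ii), and \cite{Stanley} for (iii).

The series $\delta^G_{\Pc}(t)$ is \emph{effective} if each $\delta_i^G$ is the
character of a representation, possibly zero. This is the equivariant analogue
of (ii). An effective series is a polynomial, because a representation of
dimension $0$ is zero. In general, however, $\delta^G_{\Pc}(t)$ may have
infinitely many terms.

\subsection{Main result: counterexamples with $\sum_{i=0}^d\delta_i=4$}
A central problem of equivariant Ehrhart theory is to decide when the analogue
of (ii) holds. The expected answer has been that the obstruction just
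mentioned is the only one.

\begin{Conjecture}[Effectiveness conjecture, {\cite[Conjecture 12.1]{Sta11}}]
\label{conj}
If $\delta^G_{\Pc}(t)$ is a polynomial, then it is effective.
\end{Conjecture}

Stapledon proved that $\delta^G_{\Pc}(t)$ is effective if $\Pc$ is a simplex,
or if the toric variety of $\Pc$ has an invariant nondegenerate hypersurface
with Newton polytope $\Pc$ \cite{Sta11}. He later proved it when $\Pc$ has an
invariant lattice triangulation \cite{Sta23}. The conjecture has been verified
for several families, among them permutahedra \cite{ASV} and hypersimplices
\cite{EKS,CK}.

Two negative results are known. First, the original conjecture listed the
existence of an invariant nondegenerate hypersurface as a third equivalent
condition. Santos and Stapledon showed that this condition is strictly
stronger than effectiveness (see \cite{EKS}). Second, Clarke, Higashitani and
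K\"olbl \cite{CHK} showed that Conjecture~\ref{conj} does not extend to
polytopes with non-integral vertices; see also \cite{Uch} for the rational
case. Their result is the closest to ours. As far as we know, the conjecture
itself has remained open.

In this paper we show that it is false. The group $G$ of order $2$ acts on
\begin{equation}\label{six}
\Pc=\conv\{\mathbf 0,\ \eb_1,\ \eb_2,\ \eb_3,\ \eb_4,\ (1,1,1,1,2,0),\
\eb_1+\eb_6,\ \eb_2+\eb_6\}\subset\RR^6
\end{equation}
by exchanging the first two coordinates. If $\sigma$ is the nontrivial
character of $G$, then
\[
\delta^G_{\Pc}(t)=1+\sigma t+(1-\sigma)t^2+(1+\sigma)t^3 .
\]
This is a polynomial, and $1-\sigma$ is not a character.

Theorem~\ref{main} shows that counterexamples of degree $s$ exist exactly when
$s\ge3$, and that their least normalized volume is $4$. Moreover, the
conjecture fails for every nontrivial group (Corollary~\ref{allgroups}). It is
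not repaired by requiring $\Pc$ to be reflexive and to have the integer
decomposition property (Theorem~\ref{reflexive}).

\subsection{Approach: congruence classes and ``one row'' Hermite normal forms}
Hibi, Higashitani and Li \cite{HHL} compute the $\delta$-vector of a simplex
from its Hermite normal form. They divide the lattice points of the dilated
simplices into congruence classes, and each class contributes one power of
$t$. For Hermite normal forms with only one nontrivial row the exponents are
explicit, and they can be far apart.

We apply the same count to the points fixed by $g$, in polytopes that lie over
such a simplex. Each class now contributes a rational function, which may have
poles at roots of unity. Whether the poles of different classes cancel depends
only on congruence conditions on their degrees. We can therefore cancel the
poles of the zero class by classes of high degree. The sum is a polynomial,
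while its terms of low degree still come from the zero class alone, and they
need not be characters.

\subsection{Structure of this paper}
Section 2 contains the formula for the equivariant $\delta$-series and its
specialization to ``one row'' Hermite normal forms. In Section 3 we show that
every equivariant $\delta$-series agrees, to any given order, with one that is
a polynomial. Section 4 gives the reflexive counterexample. In Section 5 we
prove the conjecture in some special cases. Section 6 contains the main
theorem, whose proof does not depend on Section 4.

\section{A formula for the equivariant $\delta$-series}

\subsection{Congruence classes}
Let $G$ act on an integral simplex $\Sc\subset\RR^e$ of dimension $e$, and let
$w_0,\dots,w_e$ be the vertices of $\Sc\times\{1\}$. Put
\[
\Gamma=\Big\{\sum_{j=0}^e\lambda_jw_j : 0\le\lambda_j<1\Big\}\cap\ZZ^{e+1}.
\]
Every lattice point of $C(\Sc)$ has a unique expression
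\begin{equation}\label{class}
x=\gamma+\sum_{j=0}^e n_jw_j,\qquad \gamma\in\Gamma,\quad n_j\in\ZZ_{\ge0}.
\end{equation}
The points with a given $\gamma$ form a \emph{congruence class}. The group $G$
permutes the $w_j$, and therefore permutes $\Gamma$. Write $\Gamma^g$ for the
set of elements of $\Gamma$ fixed by $g$.

Let $\ell$ be a nonzero $G$-invariant affine function on $\RR^e$ which has
integer coefficients and is nonnegative on $\Sc$. We also regard $\ell$ as a
linear function on $\RR^{e+1}$, with its given values on $\RR^e\times\{1\}$.
Define
\[
\Sc_\ell=\{(x,z)\in\RR^e\times\RR : x\in\Sc,\ 0\le z\le\ell(x)\}.
\]
This is the convex hull of the points $(v,0)$ and $(v,\ell(v))$, where $v$
runs over the vertices of $\Sc$. So it is an integral polytope of dimension
$e+1$. We let $G$ act on it, trivially on the coordinate $z$.

For a cycle $c$ of $g$ on $\{w_0,\dots,w_e\}$, let $|c|$ be its length and put
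$\ell(c)=\sum_{w\in c}\ell(w)$.

\begin{Theorem}\label{formula}
For every $g\in G$ we have
\begin{align}
\delta_{\Sc}(g;t)&=\sum_{\gamma\in\Gamma^g}t^{\deg\gamma},\label{simplex}\\
\delta_{\Sc_\ell}(g;t)&=(1-t)\sum_{\gamma\in\Gamma^g}t^{\deg\gamma}
\Big(1+\ell(\gamma)+\sum_c\frac{\ell(c)\,t^{|c|}}{1-t^{|c|}}\Big),\label{prism}
\end{align}
where $c$ runs over the cycles of $g$.
\end{Theorem}

Formula \eqref{simplex} is due to Stapledon \cite{Sta11}. It shows that the
equivariant $\delta$-series of a simplex is effective.

\begin{proof}
By uniqueness in \eqref{class}, the point $x$ is fixed by $g$ exactly when
$\gamma\in\Gamma^g$ and the $n_j$ take a constant value $n_c$ on each cycle
$c$. In that case
\[
\deg x=\deg\gamma+\sum_c|c|\,n_c,\qquad
\ell(x)=\ell(\gamma)+\sum_c\ell(c)\,n_c .
\]
Summing $t^{\deg x}$ over all $n_c\ge0$ gives
$t^{\deg\gamma}/\prod_c(1-t^{|c|})$. For $\Sc$ the determinant in \eqref{def}
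is $\prod_c(1-t^{|c|})$, and \eqref{simplex} follows.

The fixed lattice points of $C(\Sc_\ell)$ lie over the fixed lattice points
$x$ of $C(\Sc)$, and there are $1+\ell(x)$ of them over $x$. Since
$\sum_{n\ge0}nu^n=u/(1-u)^2$, the class of $\gamma$ contributes
\[
\frac{t^{\deg\gamma}}{\prod_c(1-t^{|c|})}
\Big(1+\ell(\gamma)+\sum_c\frac{\ell(c)\,t^{|c|}}{1-t^{|c|}}\Big).
\]
For $\Sc_\ell$ the determinant is $(1-t)\prod_c(1-t^{|c|})$. This gives
\eqref{prism}.
\end{proof}

\begin{Example}\label{regular}
Let $|G|=N\ge2$. Label the vertices of a unimodular simplex $\Sc$ of dimension
$N-1$ by the elements of $G$, and let $G$ act by left multiplication. Take
$\ell=1$ on $\Sc$, so that $\Sc_\ell=\Sc\times[0,1]$. Here $\Gamma=\{0\}$, and
an element $g$ of order $r$ has $N/r$ cycles of length $r$. Hence
\[
\delta_{\Sc\times[0,1]}(g;t)=\frac{1+(N-1)t^r}{1+t+\cdots+t^{r-1}} .
\]
For $r>1$ this is not a polynomial, because the numerator equals $N$ at every
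$r$-th root of unity.

For $N=2$ we obtain the unit square with a reflection, an example from
\cite{Sta11}. Its series is $1+t$ at the identity and $(1+t^2)/(1+t)$ at the
reflection.
\end{Example}

\subsection{``One row'' Hermite normal forms}
Let $D\ge2$ and $k\ge1$, put $m=Dk-1$, and let $e\ge m$. Consider the
$e\times e$ Hermite normal form
\[
A=\begin{pmatrix}
1& & & & & & \\
 &\ddots& & & & & \\
 & &1& & & & \\
D-1&\cdots&D-1&D& & & \\
 & & & &1& & \\
 & & & & &\ddots& \\
 & & & & & &1
\end{pmatrix},
\]
where the entry $D$ is in row $m$. Let $\Sc(D,k,e)\subset\RR^e$ be the convex
hull of the origin and the rows of $A$. We take $w_0=(\mathbf 0,1)$, and for
$j\ge1$ we let $w_j$ be the $j$-th row of $A$ followed by $1$.

The next statement is a case of the computation in \cite[Section 3]{HHL}.
Simplices with such $\delta$-polynomials are also used in \cite{Payne} to
construct non-unimodal $\delta$-vectors.

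\begin{Corollary}\label{onerow}
For $\Sc(D,k,e)$, the set $\Gamma$ consists of the points
\[
\gamma_i=\frac iD\,(w_0+w_1+\cdots+w_m),\qquad 0\le i\le D-1 .
\]
In particular, the $\delta$-polynomial is $1+t^k+t^{2k}+\cdots+t^{(D-1)k}$.
\end{Corollary}

\begin{proof}
The coordinates of $\sum_j\lambda_jw_j$ are
\[
\lambda_j+(D-1)\lambda_m\ \ (1\le j<m),\qquad D\lambda_m,\qquad
\lambda_j\ \ (j>m),\qquad \sum_j\lambda_j .
\]
Assume $0\le\lambda_j<1$ for all $j$. The first $e$ coordinates are integers
exactly when $\lambda_1=\cdots=\lambda_m=i/D$ for some integer $i$, and
$\lambda_j=0$ for $j>m$. Since $m\equiv-1\pmod D$, the last coordinate is then
an integer exactly when $\lambda_0=i/D$. Finally,
$\deg\gamma_i=(m+1)i/D=ki$, and \eqref{simplex} applies.
\end{proof}

\section{Polynomial $\delta$-series with given initial terms}

Let $G$ act on $\Pc\subset\RR^d$, and let it act trivially on an integral
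polytope $\Qc\subset\RR^e$ of dimension $e$. Grade
$\ZZ^{d+1}\times\ZZ^{e+1}$ by the sum of the two degrees. The points of degree
one in $C(\Pc)\times C(\Qc)$ form an integral polytope $\Pc*\Qc$ of dimension
$d+e+1$, the \emph{join}. Both factors in \eqref{def} are multiplicative for a
product of cones. Therefore
\begin{equation}\label{join}
\delta^G_{\Pc*\Qc}(t)=\delta^G_{\Pc}(t)\,\delta_{\Qc}(t).
\end{equation}
For the trivial group this is a formula of Henk and Tagami \cite{HT}.

\begin{Theorem}\label{complete}
Let $G$ act on $\Pc$, and let $k_0\ge1$. There is an integral simplex $\Qc$
such that $\delta^G_{\Pc*\Qc}(t)$ is a polynomial and
\[
\delta^G_{\Pc*\Qc}(t)\equiv\delta^G_{\Pc}(t)\pmod{t^{k_0}} .
\]
\end{Theorem}

\begin{proof}
Put $N=|G|$. If $N=1$, let $\Qc$ be a point. Assume $N\ge2$, and write
$f(t)=1+t+\cdots+t^{N-1}$.

For $g\in G$, let $\Pc^g$ be the set of points of $\Pc$ fixed by $g$, and put
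$a=\dim\Pc^g+1$. The map $x\mapsto\frac1N\sum_{j=0}^{N-1}g^jx$ sends $\Pc$ onto
$\Pc^g$, so $N\Pc^g$ is an integral polytope. We have
$\chi_n(g)=|n\Pc^g\cap\ZZ^d|$. By Ehrhart's theorem for rational polytopes
\cite{BR}, the product
\[
(1-t^N)^a\sum_{n\ge0}\chi_n(g)t^n
\]
is a polynomial. The map $\rho(g)$ fixes the span of $\Pc^g\times\{1\}$, so
$(1-t)^a$ divides $\det(I-t\rho(g))$. Since $a\le d+1$, it follows that
$f(t)^{d+1}\delta^G_{\Pc}(t)$ is a polynomial.

Choose $k\ge k_0$ prime to $N$. The map $\zeta\mapsto\zeta^k$ permutes the
roots of $f$, which are simple, so $f(t)$ divides $f(t^k)$. Let $\Qc$ be the
join of $d+1$ copies of $\Sc(N,k,Nk-1)$. It is a simplex, and
Corollary~\ref{onerow} and \eqref{join} give
\[
\delta^G_{\Pc*\Qc}(t)=f(t^k)^{d+1}\,\delta^G_{\Pc}(t).
\]
This is a polynomial, and $f(t^k)\equiv1\pmod{t^{k_0}}$.
\end{proof}

\begin{Corollary}\label{allgroups}
If $\delta^G_{\Pc}(t)$ is not a polynomial, then the join of $\Pc$ with a
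suitable simplex is a counterexample to Conjecture~\ref{conj}. Consequently,
every nontrivial finite group acts faithfully on some counterexample.
\end{Corollary}

\begin{proof}
A series that is not a polynomial is not effective, so some $\delta_i^G$ is
not a character. Apply Theorem~\ref{complete} with $k_0=i+1$. For the last
assertion, start from Example~\ref{regular}.
\end{proof}

\section{A reflexive counterexample}

The $\delta$-vectors obtained in Section 3 have long runs of zeros, so one may
hope that the conjecture survives for better behaved polytopes. We show that
it does not.

Recall that an integral polytope with the origin in its interior is
\emph{reflexive} if each facet lies on a hyperplane $\{h=1\}$ with $h$ an
integral linear form. A polytope $\Pc$ has the \emph{integer decomposition
property} if, for every $n\ge1$, each lattice point of $n\Pc$ is a sum of $n$
lattice points of $\Pc$.

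Let $L$ be the abelian group with generators
\[
u_1,\ u_2,\ u_3,\qquad x^{(p)}_{ij}\quad(p\in\{2,3\},\ 1\le i,j\le p)
\]
and relations
\begin{equation}\label{rel}
\sum_{j=1}^px^{(p)}_{ij}=u_p\quad(p\in\{2,3\},\ 1\le i\le p),
\qquad u_1+u_2+u_3=0 .
\end{equation}
It is free of rank $10$, with a basis consisting of $u_2$, $u_3$ and the
$x^{(p)}_{ij}$ with $j<p$. Let $\Pc\subset L\otimes\RR$ be the convex hull of
$u_1$ and the thirteen points $x^{(p)}_{ij}$.

The group $G=S_2\times S_3$ acts on $L$ and preserves $\Pc$. The element
$g=(\pi_2,\pi_3)$ fixes $u_1,u_2,u_3$ and sends $x^{(p)}_{ij}$ to
$x^{(p)}_{\pi_p(i)\,j}$.

\begin{Theorem}\label{reflexive}
The polytope $\Pc$ has dimension $10$, is reflexive, and has the integer
decomposition property. Its equivariant $\delta$-series is the polynomial
given by
\begin{equation}\label{phi6}
\delta_{\Pc}(g;t)=(1-t+t^2)\,f_2(\pi_2;t)\,f_3(\pi_3;t),
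\end{equation}
where
\[
f_p(\pi;t)=\prod_{c\text{ a cycle of }\pi}
\big(1+t^{|c|}+\cdots+t^{(p-1)|c|}\big).
\]
The character $\sgn\otimes\sgn$ has multiplicity $-1$ in $\delta_5^G$.
\end{Theorem}

\begin{proof}
\emph{A normal form.} Each $v\in L\otimes\RR$ has a unique expression
\begin{equation}\label{nf}
v=\sum_{p,i,j}a^{(p)}_{ij}x^{(p)}_{ij}+b_1u_1+b_2u_2+b_3u_3
\end{equation}
in which $\min_ja^{(p)}_{ij}=0$ for all $p,i$ and $\min(b_1,b_2,b_3)=0$.
Indeed, any two expressions for $v$ differ by a real combination of the six
relations \eqref{rel}. Starting from any expression, the conditions on the
$a^{(p)}_{ij}$ determine the multiples of the first five relations. The
condition on the $b_q$ then determines the multiple of the sixth. The same
procedure shows that $v\in L$ if and only if all coefficients in \eqref{nf}
are integers. Put
\[
\nu(v)=\sum_{p,i,j}a^{(p)}_{ij}+b_1+2b_2+3b_3 .
\]

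We claim that, for real $n\ge0$, we have $v\in n\Pc$ if and only if
$\nu(v)\le n$. Replacing $u_2$ and $u_3$ in \eqref{nf} by
$\sum_jx^{(2)}_{1j}$ and $\sum_jx^{(3)}_{1j}$ writes $v$ as a nonnegative
combination of the fourteen points spanning $\Pc$, with coefficient sum
$\nu(v)$. The last relation in \eqref{rel} shows that $0\in\Pc$. Hence
$\nu(v)\le n$ implies $v\in n\Pc$.

Conversely, take a nonnegative combination of the fourteen points with
coefficient sum $n$, and reduce it to the form \eqref{nf}. Give $u_q$ the
weight $q$ and each $x^{(p)}_{ij}$ the weight $1$. The first five relations
preserve the total weight and leave all $b_q$ nonnegative. The sixth then
subtracts a nonnegative multiple of $u_1+u_2+u_3$, which cannot increase the
weight. Thus $\nu(v)\le n$, and the claim is proved.

Since $\nu$ is finite everywhere, $\Pc$ has dimension $10$ and contains $0$ in
its interior. On the cone over a facet, $\nu$ agrees with the linear form $h$
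which equals $1$ on that facet. The lattice points of this cone generate $L$,
and $\nu$ is integral on them. So $h$ is integral, and $\Pc$ is reflexive. If
$v\in n\Pc\cap L$ with $n$ an integer, the replacement above writes $v$ as a
sum of $\nu(v)$ of the fourteen points and $n-\nu(v)$ copies of $0$. This is
the integer decomposition property.

\emph{The series.} By uniqueness, $g$ fixes $v$ exactly when the vector
$(a^{(p)}_{i1},\dots,a^{(p)}_{ip})$ is constant as $i$ runs through each cycle
of $\pi_p$. The vectors in $\ZZ_{\ge0}^p$ with minimum entry $0$, counted by
their sum, have generating function $(1-t^p)/(1-t)^p$. The triples
$(b_1,b_2,b_3)$, counted by weight, have generating function
$(1-t^6)/((1-t)(1-t^2)(1-t^3))$. Hence
\[
\sum_{n\ge0}\chi_n(g)t^n
=\frac1{1-t}\cdot\frac{1-t^6}{(1-t)(1-t^2)(1-t^3)}
\prod_{p=2,3}\ \prod_{c}\frac{1-t^{p|c|}}{(1-t^{|c|})^p},
\]
where $c$ runs over the cycles of $\pi_p$. The group permutes the basis of $L$
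given above, so
\[
\det(I-t\rho(g))=(1-t)^3\prod_{p=2,3}\ \prod_c(1-t^{|c|})^{p-1}.
\]
Multiplying these two expressions and using
\[
\frac{(1-t)(1-t^6)}{(1-t^2)(1-t^3)}=1-t+t^2,
\]
we obtain \eqref{phi6}.

\emph{The multiplicity.} The function $f_p$ is the graded character of $S_p$
on $W^{\otimes p}$, where $W$ has one basis vector in each of the degrees
$0,1,\dots,p-1$. The sign component is $\bigwedge^pW$, which is
one-dimensional and has degree $\binom p2$. So the multiplicity of
$\sgn\otimes\sgn$ in $\delta^G_{\Pc}(t)$ is
\[
(1-t+t^2)\cdot t\cdot t^3=t^4-t^5+t^6 .\qedhere
\]
\end{proof}

The $\delta$-vector of this polytope is $(1,4,9,14,17,18,17,14,9,4,1)$, which
is symmetric and unimodal.

\section{Cases in which the conjecture holds}

\subsection{Small degree and small volume}
The descriptions of $\delta_1^G$ and $\delta_s^G$ in the next proof are due to
Stapledon \cite{Sta11}. We recall the arguments for completeness.

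\begin{Proposition}\label{small}
Conjecture~\ref{conj} holds if $\Pc$ has degree at most $2$, and also if
$\sum_{i=0}^d\delta_i\le3$.
\end{Proposition}

\begin{proof}
We have $\delta_0^G=1$ and $\delta_1^G=\chi_1-\operatorname{tr}\rho$. The
permutation representation on the lattice points of $\Pc\times\{1\}$ maps
equivariantly onto $\CC^{d+1}$, and $\delta_1^G$ is the character of the
kernel.

Let $\chi^*_n(g)$ count the fixed lattice points of degree $n$ in the interior
of $C(\Pc)$, and let $a$ be the dimension of the fixed space of $\rho(g)$. The
sum of the vertices of $\Pc\times\{1\}$ is a fixed interior point. Hence the
fixed points of $C(\Pc)$ form a cone of dimension $a$, whose relative interior
consists of the fixed interior points. Ehrhart--Macdonald reciprocity for
rational polytopes \cite{BR} gives the identity of rational functions
\[
\sum_{n\ge0}\chi_n(g)t^{-n}=(-1)^a\sum_{n\ge1}\chi_n^*(g)t^n .
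\]
The eigenvalues of $\rho(g)$ other than $\pm1$ are roots of unity occurring in
conjugate pairs, so
\[
\det(I-t^{-1}\rho(g))=(-1)^at^{-(d+1)}\det(I-t\rho(g)).
\]
Therefore
\begin{equation}\label{recip}
t^{d+1}\delta_{\Pc}(g;t^{-1})=\det(I-t\rho(g))\sum_{n\ge1}\chi^*_n(g)t^n .
\end{equation}
Taking $g=\id$ shows that the least degree of an interior lattice point is
$d+1-s$. If $\delta^G_{\Pc}(t)$ is a polynomial, then \eqref{recip} gives
$\delta_i^G=0$ for $i>s$ and $\delta_s^G=\chi^*_{d+1-s}$, a permutation
character. For $s\le2$, every coefficient is thus a character.

Now let $\sum_i\delta_i\le3$. If $\Pc$ is a simplex, we use \eqref{simplex}.
Otherwise $\delta_1\ge1$ by (i). If $s\ge3$, then (ii) and (iii) would give
$\sum_i\delta_i\ge2(\delta_0+\delta_1)\ge4$. So $s\le2$, and the first case
applies.
\end{proof}

\subsection{Involutions of smooth polytopes}
An integral polytope is \emph{smooth} if the primitive edge vectors at each
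vertex form a basis of the lattice. For an involution of such a polytope, no
cancellation of poles can occur.

\begin{Proposition}\label{smooth}
Conjecture~\ref{conj} holds if $\Pc$ is smooth and $G=\{\id,g\}$ has order $2$.
\end{Proposition}

\begin{proof}
We use the following standard facts from \cite{CLS}. The semigroup ring
$R=\CC[C(\Pc)\cap\ZZ^{d+1}]$ is Cohen--Macaulay of dimension $d+1$. The variety
$X=\Proj R$ is smooth, and $R_1$ embeds it in projective space. For $n\ge0$ we
have $R_n=H^0(X,\mathcal O(n))$, and the higher cohomology of $\mathcal O(n)$
vanishes.

Write $R_1=R_1^+\oplus R_1^-$ for the eigenspaces of $g$, and let
$X^{\pm}\subset X$ be the common zero set of $R_1^{\mp}$. The fixed locus of
$g$ is the disjoint union of $X^+$ and $X^-$, and $g$ acts on $\mathcal O(1)$
by $\pm1$ along $X^\pm$.

By the holomorphic Lefschetz formula \cite{AS}, $\chi_n(g)$ is a sum over the
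components $Z$ of the fixed locus. A component $Z\subset X^\pm$ contributes
$(\pm1)^n$ times a polynomial in $n$ of degree $\dim Z$, with leading
coefficient
\[
\frac{\deg Z}{2^{\codim Z}\,(\dim Z)!}>0 .
\]
Hence $\sum_n\chi_n(g)t^n$ has a pole of order exactly $\dim X^\pm+1$ at
$t=\pm1$, where $\dim\emptyset=-1$. Write
$\det(I-t\rho(g))=(1-t)^a(1+t)^b$, so that $a+b=d+1$. If $\delta_{\Pc}(g;t)$ is
a polynomial, then $\dim X^+<a$ and $\dim X^-<b$.

Choose $a$ general elements of $R_1^+$ and $b$ general elements of $R_1^-$.
Vanishing at a given point of $X$ imposes linear conditions on this choice.
The number of independent conditions is $a$ for a point of $X^+$, $b$ for a
point of $X^-$, and $d+1$ for any other point. In each case it exceeds the
dimension of the set of such points. So the chosen elements have no common
zero on $X$.

They are therefore a system of parameters of $R$, and hence a regular
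sequence. The quotient of $R$ by them is a graded representation of $G$, and
its character is $\delta^G_{\Pc}(t)$.
\end{proof}

\section{The counterexamples with $\sum_{i=0}^d\delta_i=4$}

We now determine the degrees in which Conjecture~\ref{conj} fails, and the
least volume of a counterexample. Let $G=\{\id,g\}$, and let $\sigma$ be its
nontrivial character.

\begin{Theorem}\label{main}
A counterexample to Conjecture~\ref{conj} of degree $s$ exists if and only if
$s\ge3$. Every counterexample satisfies $\sum_{i=0}^d\delta_i\ge4$.

Moreover, for all $s\ge3$ and $d\ge2s$, the group $G$ of order $2$ acts on an
integral polytope $\Pc$ of dimension $d$ and degree $s$ such that
$\sum_{i=0}^d\delta_i=4$, the series $\delta^G_{\Pc}(t)$ is a polynomial, and
$\delta_2^G=1-\sigma$.
\end{Theorem}

\begin{proof}
The lower bounds on the degree and on $\sum_i\delta_i$ are
Proposition~\ref{small}. It remains to construct $\Pc$. There are two cases.

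(1) Assume that $s$ is odd. Let $\Sc=\Sc(2,s,d-1)$ and $m=2s-1$. The vertices
of $\Sc$ are the origin, the unit vectors $\eb_j$ with $j\ne m$, and
\[
v=\eb_1+\cdots+\eb_{m-1}+2\eb_m .
\]
Let $g$ exchange the first two coordinates. It exchanges $\eb_1$ and $\eb_2$,
and fixes the other vertices. The function
\[
\ell(x)=x_1+x_2-x_m
\]
is invariant, equals $1$ at $\eb_1$ and $\eb_2$, and vanishes at the other
vertices. Put $\Pc=\Sc_\ell$, which has dimension $d$.

By Corollary~\ref{onerow}, there are two congruence classes, $\gamma_0=0$ and
$\gamma_1$. Both are fixed by $g$, and we have $\deg\gamma_1=s$ and
$\ell(\gamma_1)=1$. The identity has two cycles of length $1$ with
$\ell(c)=1$, and $g$ has one cycle of length $2$ with $\ell(c)=2$. All other
cycles have $\ell(c)=0$. Thus \eqref{prism} gives
\begin{align*}
\delta_{\Pc}(\id;t)&=(1-t)\Big(1+\frac{2t}{1-t}\Big)
+t^s(1-t)\Big(2+\frac{2t}{1-t}\Big)=1+t+2t^s,\\
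\delta_{\Pc}(g;t)&=(1-t)\Big(1+\frac{2t^2}{1-t^2}\Big)
+t^s(1-t)\Big(2+\frac{2t^2}{1-t^2}\Big)=\frac{1+t^2+2t^s}{1+t}.
\end{align*}
Since $s$ is odd, the last expression equals
$1-t+2\sum_{i=2}^{s-1}(-t)^i$. Therefore
\[
\delta^G_{\Pc}(t)=1+\sigma t+(1-\sigma)\sum_{i=2}^{s-1}(-t)^i+(1+\sigma)t^s .
\]

(2) Assume that $s$ is even. Let $\Pc$ be the join of the unit square from
Example~\ref{regular} with $\Sc(2,s-1,d-3)$. This simplex is defined because
$d-3\ge2(s-1)-1$, and $\Pc$ has dimension $d$. By \eqref{join} and
Corollary~\ref{onerow},
\[
\delta_{\Pc}(\id;t)=(1+t)(1+t^{s-1}),\qquad
\delta_{\Pc}(g;t)=\frac{(1+t^2)(1+t^{s-1})}{1+t}.
\]
The second expression is a polynomial because $s-1$ is odd. Since $s-1\ge3$,
the coefficients of $t^2$ are $0$ and $2$, respectively. Hence
$\delta_2^G=1-\sigma$.
\end{proof}

\begin{Example}
For $s=3$ and $d=6$, case (1) gives the polytope \eqref{six}. The coefficient
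$\delta_2^G$ can be checked by direct counting. For $n=0,1,2$, the polytope
$n\Pc$ contains $1$, $8$, $35$ lattice points, of which $1$, $4$, $13$ are
fixed by $g$. The two determinants are
\[
(1-t)^7=1-7t+21t^2-\cdots,\qquad (1-t)^6(1+t)=1-5t+9t^2-\cdots .
\]
So $\delta_2^G(\id)=35-56+21=0$ and $\delta_2^G(g)=13-20+9=2$. No
representation of dimension $0$ has a nonzero trace.
\end{Example}

\begin{Remark}
Integral polytopes of normalized volume at most $4$ were classified by Hibi
and Tsuchiya \cite{HiTs}, so the polytopes of Theorem~\ref{main} occur in
their list. What is new here is their equivariant behavior.

We have not determined the least \emph{dimension} of a counterexample.
Conjecture~\ref{conj} holds for $d\le2$ by Proposition~\ref{small}, and fails
for every $d\ge6$ by Theorem~\ref{main}. The cases $d=3,4,5$ are left open. We
also do not know whether Proposition~\ref{smooth} extends to larger groups.
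\end{Remark}

\end{document}
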